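\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\let\epsilon=\varepsilon
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}[prop]{Definition}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title{Magnetic oscillations determine the crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the magnetization of non-interacting electrons in a three dimensional crystal, known at one temperature for an open set of chemical potentials and magnetic fields, determines the periodic potential up to translation and inversion. This holds for every lattice and every potential with an absolutely convergent Fourier series. In the plane we prove uniqueness under an explicit condition, satisfied by every honeycomb potential which is not a trigonometric polynomial.
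\end{abstract}

\maketitle

\section{Introduction and statement of results}

The aim of this paper is to show that the magnetic response of the electrons in a crystal determines the potential in which they move.

The {\em de Haas--van Alphen} effect has served as a measuring device since Onsager \cite{O} identified its frequencies with the areas of extremal sections of the Fermi surface. The rigorous theory is due to Helffer--Sj\"ostrand \cite{HS}. For a quantum graph model of graphene it was developed by Becker--Zworski \cite{BZ}, who point out that the oscillations detect the failure of the dispersion surface to be an exact cone. These results relate leading asymptotics of the magnetization to the shape of the bands near one energy. We ask how much is contained in the magnetization itself, and we work with the full Schr\"odinger operator.

Let $d=2$ or $3$. By a {\em potential} we mean a real valued function
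\begin{equation}
\label{eq:class}
V(x)=\sum_{k\in\Lambda}\widehat V(k)e^{ik\cdot x},\qquad \|V\|:=\sum_{k\in\Lambda}|\widehat V(k)|<\infty ,
\end{equation}
where $\Lambda\subset\RR^d$ is a lattice which may depend on $V$. Any real periodic $C^2$ function is an example. We put $H_B^V:=(-i\nabla-A)^2+V$, where $B=\operatorname{curl}A$ is constant: a number if $d=2$ and a vector if $d=3$. The density of states is the measure
\[
\rho_B^V(f):=\lim_{L\to\infty}\frac{\tr \mathbf 1_{\{|x|<L\}}f(H_B^V)}{\vol\{|x|<L\}},\qquad f\in C_{\rm c}(\RR),
\]
and the grand-canonical potential and the magnetization at temperature $1/\beta$ are
\begin{equation}
\label{eq:grand}
\Omega^V_\beta(\mu,B):=-\beta^{-1}\int\log(1+e^{\beta(\mu-E)})\,d\rho^V_B(E),\qquad M^V_\beta:=-\nabla_B\Omega^V_\beta .
\end{equation}
The gradient can be taken in the sense of distributions; see \cite{HS},\cite{BCS} for smoothness in $B$. We say that $V$ and $W$ {\em have the same magnetization} if, for one value of $\beta\in(0,\infty)$,
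\begin{equation}
\label{eq:same}
M_\beta^V(\mu,B)=M^W_\beta(\mu,B)\ \text{ for $(\mu,B)$ in some non-empty open set.}
\end{equation}

Theorem \ref{t:3d} solves the inverse problem in dimension three. For arbitrary potentials $V$ and $W$ on $\RR^3$,
\begin{equation}
\label{eq:main3}
\eqref{eq:same}\ \Longleftrightarrow\ W(x)\equiv V(x_0+x)\ \text{ or }\ W(x)\equiv V(x_0-x)\ \text{ for some } x_0\in\RR^3 .
\end{equation}
There is no assumption of symmetry, analyticity, smallness or genericity, and the lattice need not be known. The magnetic field is essential. If $v$ is a Hill potential with at least two open gaps, its isospectral torus has dimension at least two \cite{MT}. Hence there is a continuum of non-congruent potentials $v(x_1)$ with the same band structure at $B=0$.

In the plane the direction of the field cannot be varied and there is less information. Theorem \ref{t:2d} shows that nevertheless
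\begin{equation}
\label{eq:main2}
\eqref{eq:same}\ \Longleftrightarrow\ W=V\circ g\ \text{ for an isometry $g$ of $\RR^2$,}
\end{equation}
for any $W$, provided that the support of $\widehat V$ goes to infinity in at least three non-parallel directions. This covers every honeycomb potential in the sense of Fefferman--Weinstein \cite{FW} which is not a trigonometric polynomial. The theorem also covers many trigonometric polynomials, but not all planar potentials -- see Remark \ref{r:left}.

Inverse spectral theory of periodic operators in dimensions $d\geq2$ begins with Eskin--Ralston--Trubowitz \cite{ERT}; see Kuchment \cite[\S 5]{Ku} for a survey. There, and in the later works of Waters \cite{Wa} and Veliev \cite{Ve}, the data are the Floquet eigenvalues at $B=0$, and uniqueness holds for generic or special potentials. With one flux quantum per cell, Guillemin \cite{Gu} recovered even potentials on two dimensional tori whose lattice vectors have distinct lengths, up to sign; see also Eskin--Ralston \cite{ER} and Gordon--Guerini--Kappeler--Webb \cite{GGKW}. Our data are of a different kind: the field varies, but nothing is resolved in the quasi-momentum. The closest work is by Hernandez-Duenas--P\'erez-Esteva--Uribe--Villegas-Blas \cite{HPUV}. For Schwartz potentials on $\RR^2$ they showed that high Landau levels in strong fields see the circular means of $V$. From the second moments of these means they deduced that the spectra for all large $B$ determine the Sobolev norms of $V$.

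Circular means are our starting point too. In \S\ref{s:heat} we pass from the magnetization to the heat trace, and in \S\ref{s:strong} we show that the heat trace determines the distribution of
\[
\sum_k J_0(|k|R)\widehat V(k)e^{ik\cdot x},\qquad R>0,
\]
when $d=2$, with an analogous statement when $d=3$. The main step is in \S\ref{s:bessel}. There we prove that the functions $R\mapsto J_0(rR)$ satisfy no entire relation, even one involving infinitely many $r$. Hence the factors $J_0(|k|R)$ can be replaced by {\em independent variables}. In \S\ref{s:3d} this isolates any finite set of Fourier modes of a three dimensional crystal. In \S\ref{s:2d} it gives the joint distribution of the projections of $V$ to the eigenspaces of the Laplacian, from which we recover the metric and then $V$. The proofs use analytic continuation and give no stability estimate.

\smallsection{Notation}
We write $\langle f\rangle$ for the mean value of a periodic function and $\EE$ for expectation, and put $\widehat V(k)=0$ for $k\notin\Lambda$. We twice use the following fact, proved by taking mean values in $R$:
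\begin{equation}
\label{eq:bohr}
\sum_{\lambda\in\RR}|c_\lambda|<\infty,\ \ \lim_{R\to+\infty}\sum_\lambda c_\lambda e^{i\lambda R}=0\ \Longrightarrow\ c_\lambda=0\ \text{ for all }\lambda .
\end{equation}

\section{The heat trace}
\label{s:heat}

The heat trace per unit volume is
\[
Z^V(t,B):=\int e^{-tE}d\rho_B^V(E)=\langle e^{-tH_B^V}(x,x)\rangle,\qquad \Re t>0 .
\]
If $d=3$ we write $B=b\omega$, $|\omega|=1$, and identify $\omega^\perp$ with $\CC$. We denote by $\kappa\in\CC$ the projection of $k\in\RR^3$ to $\omega^\perp$, so that $|\kappa|=|k\times\omega|$. If $d=2$ we put $b=B$ and identify $k\in\RR^2$ with $\kappa\in\CC$. In both cases
\[
Z^0(t,B)=(4\pi t)^{-d/2}\frac{bt}{\sinh bt}\neq0 .
\]

\subsection{A formula for complex times}
Let $\eta$ be the real Brownian bridge on $[0,1]$, for the generator $\partial^2$, with its mean subtracted, so that $\int_0^1\eta(s)ds=0$. For $k_1,\dots,k_m\in\RR^d$, $s\in[0,1]^m$ and $n\in\ZZ\setminus\{0\}$ we put
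\[
f_n:=\sum_{j=1}^m\kappa_je^{-2\pi ins_j},\qquad a_n:=\frac{\pi^2n^2}t-i\pi bn,\qquad q:=\tfrac12\EE\Big(\sum_{j=1}^m(k_j\cdot\omega)\eta(s_j)\Big)^2 ,
\]
with $q:=0$ if $d=2$. We note that $q\geq0$ is continuous in $(s,\omega)$, and that $\Re a_n>0$ when $\Re t>0$.

\begin{lemm}
\label{l:heat}
For $\Re t>0$,
\begin{equation}
\label{eq:dyson}
\frac{Z^V(t,B)}{Z^0(t,B)}=\sum_{m=0}^\infty\frac{(-t)^m}{m!}\sum_{k_1+\dots+k_m=0}\ \prod_{j=1}^m\widehat V(k_j)\int_{[0,1]^m}\exp\Big(-tq-\sum_{n\neq0}\frac{|f_n|^2}{4a_n}\Big)ds .
\end{equation}
The integrand has modulus at most $1$. For $t>0$ the function $B\mapsto Z^V(t,B)$ is real analytic and tends to $0$ as $|B|\to\infty$.
\end{lemm}

\begin{proof}
Let $t>0$ and let $\gamma$ be a loop whose coordinates are independent copies of $\sqrt t\,\eta$. The Feynman--Kac--It\^o formula \cite[\S15]{Sim},\cite{BHL} gives
\begin{equation}
\label{eq:FKI}
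Z^V(t,B)=(4\pi t)^{-d/2}\,\EE\Big[e^{iB\cdot\mathcal A}\Big\langle\exp\Big(-t\int_0^1V(\bullet+\gamma(s))ds\Big)\Big\rangle\Big],
\end{equation}
where $\mathcal A$ is the signed (vector) area of $\gamma$. Subtracting the mean of the loop changes neither $\mathcal A$ nor the average $\langle\,\cdot\,\rangle$. We expand the last exponential and insert the Fourier series of $V$. The average selects the terms with $k_1+\dots+k_m=0$, and it remains to compute $\EE\exp(iB\cdot\mathcal A+i\sum_jk_j\cdot\gamma(s_j))$.

The component of $\gamma$ along $\omega$ contributes the factor $e^{-tq}$. For the planar component we follow L\'evy \cite{Le}. It equals $\sum_{n\neq0}c_ne^{2\pi ins}$, where $c_n\in\CC$ are independent with densities $(\alpha_n/\pi)e^{-\alpha_n|c|^2}$, $\alpha_n=\pi^2n^2/t$. Also $B\cdot\mathcal A=\pi b\sum n|c_n|^2$, with symmetric partial sums converging in $L^2$. The $n$-th mode contributes
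\[
\frac{\alpha_n}\pi\int_\CC e^{-a_n|c|^2+i\Re(c\bar f_n)}dc=\frac{\alpha_n}{a_n}e^{-|f_n|^2/4a_n},
\]
and $\prod_{n\geq1}\alpha_n\alpha_{-n}/(a_na_{-n})=bt/\sinh bt$. This proves \eqref{eq:dyson} for $t>0$. When $\Re t>0$ the exponent has non-positive real part, so the series is dominated by $e^{|t|\|V\|}$ and is holomorphic. Thus \eqref{eq:dyson} persists.

For $t>0$ we obtain $Z^V\leq e^{t\|V\|}Z^0\to0$ as $|B|\to\infty$. The characteristic function of each component of $\mathcal A$ is $bt/\sinh bt$, which is analytic at $b=0$. Hence $\EE e^{\delta|\mathcal A|}<\infty$ for some $\delta>0$, and \eqref{eq:FKI} is real analytic in $B$.
\end{proof}

\subsection{From the magnetization to the heat trace}

\begin{lemm}
\label{l:mag}
Two potentials have the same magnetization if and only if $\rho_B^V=\rho_B^W$ for all $B$. In that case $Z^V=Z^W$.
\end{lemm}

\begin{proof}
The push-forward of $e^{-\beta E}d\rho_B^V(E)$ by $E\mapsto e^{-\beta E}$ is a finite measure on $[0,e^{\beta\|V\|}]$ with moments $Z^V(n\beta,B)$, $n\geq1$. By the Weierstrass theorem these moments determine $\rho^V_B$, and $\Omega_\beta^V$ is continuous in $B$.

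If \eqref{eq:same} holds, there are an interval $I$ and a ball $U$ such that, for $\mu\in I$, the difference $\Omega_\beta^V-\Omega_\beta^W$ does not depend on $B\in U$. Since $\Omega_\beta$ is holomorphic in $|\Im\mu|<\pi/\beta$, the same is true for all real $\mu$. For $\mu<-\|V\|$,
\[
\Omega_\beta^V(\mu,B)=\sum_{n\geq1}\frac{(-1)^n}{n\beta}e^{n\beta\mu}Z^V(n\beta,B),
\]
so each $Z^V(n\beta,B)-Z^W(n\beta,B)$ is constant on $U$. By Lemma \ref{l:heat} it is constant for all $B$, and the constant is $0$. Hence $\rho_B^V=\rho_B^W$. The converse is clear.
\end{proof}

\section{Strong magnetic fields}
\label{s:strong}

The mean of a potential $u$ over circles of radius $R$, orthogonal to $\omega$ if $d=3$, is
\[
A_Ru(x):=\sum_kJ_0(|\kappa|R)\,\widehat u(k)e^{ik\cdot x}.
\]
For $\Re z\leq0$ we define
\begin{equation}
\label{eq:Psi}
\Psi_\omega(u,z):=\sum_{m=0}^\infty\frac{z^m}{m!}\sum_{k_1+\dots+k_m=0}\ \prod_{j=1}^m\widehat u(k_j)\int_{[0,1]^m}e^{zq}ds .
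\end{equation}
The series is dominated by $e^{|z|\|u\|}$. It is continuous in $(u,z,\omega)$ and holomorphic in $\Re z<0$. If $d=2$ it equals $\langle e^{zu}\rangle$. If $d=3$ it is the normalized heat trace of a one dimensional operator along the field lines:
\begin{equation}
\label{eq:Psi1}
\Psi_\omega(u,-t)=\EE\Big\langle\exp\Big(-t\int_0^1u(\bullet+\sqrt t\,\eta(s)\omega)ds\Big)\Big\rangle,\qquad t>0 .
\end{equation}

The poles $t=\pm i\pi N/b$ of $Z^0$ produce the $N$-th harmonic of the de Haas--van Alphen oscillations of free electrons -- see Sondheimer--Wilson \cite{SW}. We examine $Z^V$ near these poles as $N$ and $b$ go to infinity together. The result is a counterpart, for periodic potentials, of the limit theorem in \cite{HPUV}; see also \cite{BDP},\cite{PRV}.

\begin{prop}
\label{p:limit}
Fix $\omega$ and $T,\nu>0$. Let $B_N$ be the field of strength $b=\pi N/T$ and define $t_N$ by $1/t_N=i/T+\nu/(\pi N)^2$. Then
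\begin{equation}
\label{eq:limit}
\lim_{N\to\infty}\frac{Z^V(t_N,B_N)}{Z^0(t_N,B_N)}=\int_0^\infty\Psi_\omega(A_RV,iT)\,2\nu Re^{-\nu R^2}dR .
\end{equation}
\end{prop}

\begin{proof}
We have $\Re t_N>0$ and $-t_N\to iT$. By dominated convergence we can take the limit in \eqref{eq:dyson} term by term. With our choice of parameters,
\[
a_n=\frac{i\pi^2}Tn(n-N)+\frac{\nu n^2}{N^2},\qquad a_N=\nu,\qquad\sum_{n\neq0,N}\frac1{|a_n|}=\mathcal O\Big(\frac{\log N}N\Big).
\]
Since $|f_n|\leq\sum_j|\kappa_j|$, the integrand in \eqref{eq:dyson} equals $e^{iTq(s)}F(Ns)+o(1)$, uniformly in $s$, where $F:=e^{-|f_1|^2/4\nu}$ is continuous and $\ZZ^m$-periodic. Hence the integral tends to $\int e^{iTq}ds\int Fds$. Finally,
\[
\int_{[0,1]^m}Fds=\frac\nu\pi\int_\CC e^{-\nu|c|^2}\int_{[0,1]^m}e^{i\Re(c\bar f_1)}ds\,dc=\int_0^\infty\prod_{j=1}^mJ_0(|\kappa_j|R)\,2\nu Re^{-\nu R^2}dR .
\]
Summing over $m$ and the $k_j$ gives \eqref{eq:limit}.
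\end{proof}

The right hand side of \eqref{eq:limit} is a Laplace transform, in the variable $R^2$, of a bounded continuous function. So if $V$ and $W$ have the same magnetization, Lemma \ref{l:mag} gives
\begin{equation}
\label{eq:means}
\Psi_\omega(A_RV,iT)=\Psi_\omega(A_RW,iT)\quad\text{for all }R,T>0\text{ and all }\omega .
\end{equation}
Since $\Psi_\omega(u,iT)=1+iT\widehat u(0)+\mathcal O(T^2)$, it follows that $\widehat V(0)=\widehat W(0)$. Subtracting this constant preserves the equality $\rho_B^V=\rho_B^W$. From now on we assume that
\begin{equation}
\label{eq:zero}
\widehat V(0)=\widehat W(0)=0 .
\end{equation}

\section{Independence of Bessel functions}
\label{s:bessel}

Let $\mathcal R\subset(0,\infty)$ be a non-empty set whose intersection with every bounded set is finite, and put $r_0:=\min\mathcal R$. We call a power series $G=\sum_\alpha g_\alpha\xi^\alpha$ in countably many variables {\em entire} if $\sum_\alpha|g_\alpha|C^{|\alpha|}<\infty$ for every $C$. Here $\alpha$ runs over finitely supported multi-indices. Such a series can be evaluated at any bounded sequence, and its partial derivatives are entire.

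\begin{prop}
\label{p:bessel}
Suppose that $G$ is an entire series in the variables $(\xi_r)_{r\in\mathcal R}$ and that
\[
G\big((J_0(rR))_{r\in\mathcal R}\big)=0\quad\text{for all }R\geq1 .
\]
Then all coefficients of $G$ vanish.
\end{prop}

For polynomials this goes back to Siegel \cite{Sie}. We need infinite series, in which the frequencies of oscillation in $R$ can be dense. The idea of the proof comes from differential Galois theory, where the exponential torus and the Stokes matrices preserve algebraic relations between solutions \cite[Chapter 8]{vdPS}. We show directly that they also preserve entire relations.

We use the Hankel functions $H_0^{(1,2)}=J_0\pm iY_0$; for the standard formulas below see \cite[\S\S10.11, 10.17, 10.27, 10.32]{DLMF}. Put
\[
X_r(R):=H_0^{(1)}(rR),\qquad Y_r(R):=H_0^{(2)}(rR),\qquad r\in\mathcal R .
\]
For $R\geq1$ these are $\mathcal O(R^{-1/2})$, uniformly in $r$. Let $\mathcal I$ be the space of entire series $F$ in the variables $(X_r,Y_r)_{r\in\mathcal R}$ such that $F(X(R),Y(R))=0$ for all $R\geq1$. The {\em frequency} of a monomial $X^\alpha Y^\gamma$ is $\sum_rr(\alpha_r-\gamma_r)$. We write $F=\sum_\lambda F_\lambda$, where $F_\lambda$ collects the monomials of frequency $\lambda$.

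\begin{lemm}
\label{l:freq}
If $F\in\mathcal I$ then $F_\lambda\in\mathcal I$ for every $\lambda$.
\end{lemm}

\begin{proof}
Letting $R\to\infty$ shows that $F$ has no constant term. We have
\[
e^{\mp irR}H_0^{(1,2)}(rR)=\int_0^\infty e^{-Rv}v^{-\frac12}\varphi_r^\pm(v)dv,\qquad\varphi_r^\pm(v):=\pm\frac2{\pi i}(v\mp2ir)^{-\frac12}.
\]
The functions $\varphi_r^\pm$ are holomorphic and bounded, uniformly in $r$, in the strip $|\Im v|<r_0$. The convolution of $m$ functions $v^{-1/2}\varphi_{r_j}^{\pm}(v)$ is
\[
v^{\frac m2-1}\varphi(v),\qquad\varphi(v):=\int_{s_j>0,\ \sum s_j=1}\ \prod_{j=1}^ms_j^{-\frac12}\varphi_{r_j}^\pm(s_jv)\,ds ,
\]
and $\varphi$ is holomorphic and bounded by $C^m/\Gamma(m/2)$ in the same strip. We put $v=w^2$ and sum over the monomials in $F_\lambda$. This gives
\begin{equation}
\label{eq:laplace}
F_\lambda(X(R),Y(R))=e^{i\lambda R}\int_0^\infty e^{-Rw^2}h_\lambda(w)dw,\qquad R\geq1,
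\end{equation}
where $h_\lambda$ is holomorphic in $D:=\{w:|\Im w^2|<r_0\}$, a connected neighbourhood of $\RR$. As $F$ is entire, the sum of the moduli of its coefficients of degree $m$ is $\mathcal O_\delta(\delta^m)$ for every $\delta>0$. Therefore
\begin{equation}
\label{eq:hbound}
\sum_\lambda|h_\lambda(w)|\leq Ce^{|w|^2/2},\qquad w\in D .
\end{equation}

Suppose that some $h_\lambda$ is not identically zero. Let $n$ be the lowest order at which some $h_\lambda$ has a non-zero Taylor coefficient at $0$, and let $c_\lambda$ be the coefficient of $w^n$ in $h_\lambda$. From \eqref{eq:hbound} and Cauchy's formula on a small circle we get
\[
\sum_\lambda|c_\lambda|<\infty,\qquad\sum_\lambda|h_\lambda(w)-c_\lambda w^n|\leq Cw^{n+1}e^{w^2/2},\quad w\geq0 .
\]
Summing \eqref{eq:laplace} over $\lambda$ then gives
\[
0=\tfrac12\Gamma\big(\tfrac{n+1}2\big)R^{-\frac{n+1}2}\sum_\lambda c_\lambda e^{i\lambda R}+\mathcal O\big(R^{-\frac{n+2}2}\big).
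\]
By \eqref{eq:bohr} all $c_\lambda$ vanish, a contradiction. So every $h_\lambda$ is zero, and \eqref{eq:laplace} proves the lemma.
\end{proof}

\begin{lemm}
\label{l:mono}
If $F\in\mathcal I$ then $F(-Y,X+2Y)\in\mathcal I$.
\end{lemm}

\begin{proof}
The substitution preserves the class of entire series, and by Lemma \ref{l:freq} we can assume that $F=F_\lambda$. Then
\[
e^{-i\lambda R}F(X(R),Y(R))=F\big((e^{-irR}X_r(R))_r,(e^{irR}Y_r(R))_r\big).
\]
The arguments on the right are bounded, uniformly in $r$, in the region $|R|\geq1$, $0\leq\arg R\leq\pi$. For $e^{-irR}X_r$ this follows from Hankel's asymptotics. For $e^{irR}Y_r$ we use $Y_r=2J_0(rR)-X_r$ and $|J_0(z)|\leq e^{|\Im z|}$. Thus the right hand side is continuous in this region and holomorphic inside it. It vanishes on $[1,\infty)$, and hence everywhere by the reflection principle. On the other boundary ray,
\[
X_r(e^{i\pi}R)=-Y_r(R),\qquad Y_r(e^{i\pi}R)=X_r(R)+2Y_r(R),
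\]
which gives the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:bessel}]
We first show that $\mathcal I$ is invariant under each of the commuting operators $e_r:=X_r\partial_{Y_r}$.

Let $F=F_\lambda\in\mathcal I$. The monomials in $F(-Y,X+2Y)$ have frequencies at most $-\lambda$, and the part of frequency $-\lambda$ is $F(-Y,X)$. By Lemmas \ref{l:freq} and \ref{l:mono}, $\mathcal I$ is invariant under $F\mapsto F(-Y,X)$. This map has order four, so $\mathcal I$ is also invariant under its inverse, $F\mapsto F(Y,-X)$. Applying the inverse to $F(-Y,X+2Y)$ we find that
\[
F(X,Y-2X)=\sum_\delta\frac{(-2)^{|\delta|}}{\delta!}e^\delta F\in\mathcal I,\qquad e^\delta:=\prod_re_r^{\delta_r}.
\]
The operator $e_r$ raises the frequency by $2r$. For $F=F_\lambda$ we take the part of frequency $\lambda+2r$ and obtain
\[
-2e_rF+\sum_{|\delta|\geq2,\ \sum r'\delta_{r'}=r}\frac{(-2)^{|\delta|}}{\delta!}e^\delta F\in\mathcal I .
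\]
The sum is finite and involves only $e_{r'}$ with $r'<r$. Induction on $r\in\mathcal R$, together with summation over $\lambda$, shows that $e_r\mathcal I\subset\mathcal I$.

Now let $F:=G((X+Y)/2)$, which is in $\mathcal I$ by assumption. For every $\alpha$,
\[
e^\alpha F=2^{-|\alpha|}X^\alpha\,(\partial^\alpha G)((X+Y)/2)\in\mathcal I .
\]
Since $H_0^{(1)}$ has no positive zeros, $(\partial^\alpha G)((J_0(rR))_r)=0$ for $R\geq1$. Letting $R\to\infty$ gives $\alpha!\,g_\alpha=0$.
\end{proof}

\section{Three dimensional crystals}
\label{s:3d}

In this section $d=3$, and $V$ and $W$ have the same magnetization and satisfy \eqref{eq:zero}. Their lattices are $\Lambda$ and $\Lambda'$. We call $\omega$ {\em generic} if the numbers $|k\times\omega|$, $k\in(\Lambda\cup\Lambda')\setminus\{0\}$, are non-zero and coincide only for opposite vectors. The quadratic form $\omega\mapsto|k\times\omega|^2$ determines $\pm k$, so almost every $\omega$ is generic.

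\subsection{Isolating Fourier modes}

\begin{lemm}
\label{l:moduli}
$|\widehat V(k)|=|\widehat W(k)|$ for all $k$.
\end{lemm}

\begin{proof}
Put $c(k):=|\widehat V(k)|^2-|\widehat W(k)|^2=c(-k)$. By \eqref{eq:Psi} and \eqref{eq:zero}, the terms of order $T^2$ in \eqref{eq:means} give
\[
\sum_kc(k)J_0(|k\times\omega|R)^2=0 .
\]
The integral of $|k\times\omega|^{-1}$ over the unit sphere is $C/|k|$. Hence we can choose a generic $\omega$ with $\sum|c(k)|/|k\times\omega|<\infty$. The function $\pi zJ_0(z)^2-1-\sin2z$ is bounded on $(0,\infty)$ and tends to $0$ at infinity. By dominated convergence,
\[
\lim_{R\to\infty}\sum_k\frac{c(k)}{|k\times\omega|}\big(1+\sin(2|k\times\omega|R)\big)=0,
\]
and \eqref{eq:bohr} shows that $c=0$.
\end{proof}

In particular we can take $\Lambda'=\Lambda$, and we can assume that $V\neq0$. Let $S\subset\Lambda$ contain one vector from each pair $\pm k$ with $\widehat V(k)\neq0$. Let $\theta_k$ and $\theta_k'$ be the arguments of $\widehat V(k)$ and $\widehat W(k)$. For finitely supported $\zeta:S\to\RR$ we put
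\begin{equation}
\label{eq:Vzeta}
V[\zeta](x):=\sum_{k\in S}\zeta_k\cos(k\cdot x+\theta_k),\qquad W[\zeta](x):=\sum_{k\in S}\zeta_k\cos(k\cdot x+\theta'_k).
\end{equation}
For a real trigonometric polynomial $u$ and $\epsilon\in\RR$ we define the random variable
\[
\Phi_\omega(u,\epsilon):=\Big\langle\exp\int_0^1u(\bullet+\epsilon\eta(s)\omega)ds\Big\rangle .
\]

\begin{prop}
\label{p:isolate}
For all $\zeta$, all $\omega$ and all $\epsilon\geq0$,
\begin{equation}
\label{eq:isolate}
\EE\,\Phi_\omega(V[\zeta],\epsilon)=\EE\,\Phi_\omega(W[\zeta],\epsilon).
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\omega$ is parallel to a vector in $\Lambda$. The projection of $\Lambda$ to $\omega^\perp$ is then a lattice, and $\mathcal R_\omega:=\{|k\times\omega|:k\in\Lambda\}\setminus\{0\}$ satisfies the assumption of \S\ref{s:bessel}. For a bounded sequence $(\xi_r)_{r\in\mathcal R_\omega}$ put $\xi_0:=1$ and
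\[
V_\xi:=\sum_k\xi_{|k\times\omega|}\widehat V(k)e^{ik\cdot x},
\]
and define $W_\xi$ in the same way. By \eqref{eq:Psi}, $G(\xi):=\Psi_\omega(V_\xi,iT)-\Psi_\omega(W_\xi,iT)$ is an entire series. By \eqref{eq:means} it vanishes at $\xi_r=J_0(rR)$. Proposition \ref{p:bessel} gives $G=0$.

Now let $\omega$ be generic and choose lattice directions $\omega_j\to\omega$. For large $j$ the numbers $|k\times\omega_j|$, $k\in\supp\zeta$, are positive and distinct. We define $\xi^j$ on $\mathcal R_{\omega_j}$ to be $\zeta_k/(2|\widehat V(k)|)$ at these points and $0$ elsewhere. If $l\neq0$ is in $\Lambda$ and $\pm l\notin\supp\zeta$, then $\xi^j_{|l\times\omega_j|}=0$ for large $j$, since $\omega$ is generic. By dominated convergence and Lemma \ref{l:moduli}, $V_{\xi^j}\to V[\zeta]$ and $W_{\xi^j}\to W[\zeta]$ in the norm \eqref{eq:class}. Hence
\[
\Psi_\omega(V[\zeta],z)=\Psi_\omega(W[\zeta],z),\qquad z\in i(0,\infty).
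\]
This extends to $\Re z\leq0$ by the reflection principle, and to all $\omega$ by continuity. We take $z=-\epsilon^2$, replace $\zeta$ by $-\zeta/\epsilon^2$, and use \eqref{eq:Psi1}. The case $\epsilon=0$ follows by continuity.
\end{proof}

\subsection{Recovering the phases}

Let $\mathcal N$ be the group of {\em relations}, that is, of finitely supported $n:S\to\ZZ$ with $\sum n_kk=0$. We define two characters of $\mathcal N$:
\[
\chi(n):=e^{in\cdot\theta},\qquad\chi'(n):=e^{in\cdot\theta'}.
\]
If $\chi'=\chi$, then $\sum n_kk\mapsto e^{in\cdot(\theta'-\theta)}$ is a well defined character of the subgroup of $\Lambda$ generated by $S$. It therefore has the form $k\mapsto e^{ik\cdot x_0}$. Applying this also with $-\theta$ in place of $\theta$, we see that
\begin{equation}
\label{eq:char}
\chi'=\chi\ \Longrightarrow\ W(x)=V(x_0+x),\qquad\chi'=\bar\chi\ \Longrightarrow\ W(x)=V(x_0-x),
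\end{equation}
for some $x_0$. For $\sigma\in\{\pm1\}^S$ we write $\sigma n:=(\sigma_kn_k)_k$. The next lemma, like \eqref{eq:char}, holds in any dimension.

\begin{lemm}
\label{l:signs}
Suppose that $\langle e^{V[\zeta]}\rangle=\langle e^{W[\zeta]}\rangle$ for all $\zeta$. Then there exists $\sigma\in\{\pm1\}^S$ such that
\begin{equation}
\label{eq:signs}
\sigma\mathcal N=\mathcal N,\qquad\chi'(n)=\chi(\sigma n),\quad n\in\mathcal N .
\end{equation}
The spans of the sets $S_\pm:=\{k\in S:\sigma_k=\pm1\}$ meet only at $0$.
\end{lemm}

\begin{proof}
Consider the two continuous maps $x\mapsto(\cos(k\cdot x+\theta_k))_{k\in S}$ and $x\mapsto(\cos(k\cdot x+\theta'_k))_{k\in S}$ from the torus to $[-1,1]^S$. The push-forwards of Haar measure have the same Laplace transform, so they are equal. Their supports are the ranges of the two maps, which are therefore equal.

Choose $x$ outside a countable union of hyperplanes so that
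\begin{equation}
\label{eq:avoid}
\sum_kn_k(k\cdot x+\theta_k)-n'\cdot\theta'\notin2\pi\ZZ
\end{equation}
for all $n'\in\mathcal N$ and all finitely supported integer vectors $n\notin\mathcal N$. There exist $x'$ and $\sigma$ with $k\cdot x+\theta_k\equiv\sigma_k(k\cdot x'+\theta_k')$ modulo $2\pi$ for all $k\in S$. For $n'\in\mathcal N$ and $n:=\sigma n'$ this gives $\sum n_k(k\cdot x+\theta_k)\equiv n'\cdot\theta'$. By \eqref{eq:avoid}, $n\in\mathcal N$, and then $n\cdot\theta\equiv n'\cdot\theta'$. This proves \eqref{eq:signs}.

The restrictions $(n\pm\sigma n)/2$ of a relation $n$ to $S_\pm$ are again relations. So the rational spans of $S_\pm$ meet only at $0$. Since $S$ lies in a lattice, the same is true of the real spans.
\end{proof}

The lemma leaves one ambiguity: $V$ could be a sum of two functions of independent variables, with only one of them inverted in $W$. We will remove it using the motion along the field and the following fact.

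\begin{lemm}
\label{l:cubic}
Let $S'\subset S$ and suppose that $\chi$ takes a non-real value on some relation supported in $S'$. Then there is a finite set $K\subset S'$ such that
\[
P(\zeta,\omega):=\big\langle e^{V[\zeta]}(\omega\cdot\nabla)^3V[\zeta]\big\rangle,\qquad\zeta\in\RR^K,\ |\omega|=1,
\]
is not identically zero.
\end{lemm}

\begin{proof}
Among the relations supported in $S'$ with $\chi(n)\notin\RR$ choose one minimizing $\sum|n_k|$. Let $K:=\supp n$ and let $\mathcal L$ be the lattice of relations supported in $K$. We make two observations.

First, $\tau n\notin\mathcal L$ for every non-constant $\tau\in\{\pm1\}^K$. Otherwise $n$ would be the sum of the two shorter relations $(n\pm\tau n)/2$, and $\chi$ would be non-real on one of them.

Second, we can choose $\omega$ so that $\ell(m):=\sum_km_k(k\cdot\omega)^3$ is not identically zero on $\mathcal L$. Indeed, a minimal dependent subset of $K$ gives a relation $k_0=\sum_{j=1}^pa_jk_j$, with $k_1,\dots,k_p$ independent and $a_j$ non-zero and rational. If $\ell$ vanished on $\mathcal L$ for all $\omega$, we would have $(\sum a_jy_j)^3=\sum a_jy_j^3$ identically in $y$. That forces $p=1$ and $k_0=\pm k_1$, which the definition of $S$ excludes.

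We now use $e^{\zeta\cos\vartheta}=\sum_jI_{|j|}(\zeta)e^{ij\vartheta}$, where $I_j(\zeta)=\zeta^j/(2^jj!)+\dots$ are the modified Bessel functions. Since $\zeta\sin\vartheta\,e^{\zeta\cos\vartheta}=-\partial_\vartheta e^{\zeta\cos\vartheta}$,
\[
P(\zeta,\omega)=-i\sum_{m\in\mathcal L}\ell(m)\chi(m)\prod_{k\in K}I_{|m_k|}(\zeta_k).
\]
Suppose that this vanishes for all $\zeta$. Looking at the monomials of lowest degree we find, for every $m\in\mathcal L$, that
\begin{equation}
\label{eq:variants}
\sum_{m'\in\mathcal L,\ |m'_k|=|m_k|\ \forall k}\ell(m')\chi(m')=0 .
\end{equation}
Call $m\in\mathcal L$ {\em good} if $\ell(m)\neq0$ and $\tau m\notin\mathcal L$ for all non-constant $\tau$. For good $m$ only $m'=\pm m$ appear in \eqref{eq:variants}, and so $\chi(m)$ is real.

By the two observations, the elements which are not good are those lying in a certain finite union of proper subspaces of the span of $\mathcal L$. Hence a good $m$ exists, and $jm$ and $jm+n$ are good for large $j$. But then $\chi(n)=\chi(jm+n)/\chi(jm)$ is real, a contradiction.
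\end{proof}

We can now prove the main result.

\begin{theo}
\label{t:3d}
Let $V$ and $W$ be potentials on $\RR^3$ of the form \eqref{eq:class}, with possibly different lattices. They have the same magnetization if and only if $W(x)\equiv V(x_0+x)$ or $W(x)\equiv V(x_0-x)$ for some $x_0\in\RR^3$.
\end{theo}

\begin{proof}
Translations and the inversion preserve the two form corresponding to $B$, and hence the density of states. This gives one implication.

For the other one, \eqref{eq:isolate} with $\epsilon=0$ shows that Lemma \ref{l:signs} applies. Every relation splits as $n=n_++n_-$, with $n_\pm\in\mathcal N$ supported in $S_\pm$, and $\chi'(n)=\chi(n_+)\overline{\chi(n_-)}$. If $\chi$ is real on all relations supported in $S_-$ then $\chi'=\chi$. If it is real on all those supported in $S_+$ then $\chi'=\bar\chi$. In both cases \eqref{eq:char} finishes the proof.

Suppose that neither holds. Lemma \ref{l:cubic} provides $K_\pm\subset S_\pm$ and real analytic functions $P_\pm\not\equiv0$. Since $\RR^{K_+}\times\RR^{K_-}\times\{|\omega|=1\}$ is connected, we can choose $\zeta_\pm\in\RR^{K_\pm}$ and a single $\omega$ with
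\begin{equation}
\label{eq:PP}
P_+(\zeta_+,\omega)P_-(\zeta_-,\omega)\neq0 .
\end{equation}
Put $u_\pm:=V[\zeta_\pm]$, $\zeta:=\zeta_++\zeta_-$ and $\Phi_\pm(\epsilon):=\Phi_\omega(u_\pm,\epsilon)$. Then $V[\zeta]=u_++u_-$. By \eqref{eq:signs} and the argument for \eqref{eq:char}, applied to the phases $\sigma\theta$, the function $W[\zeta]$ is a translate of $u_+(x)+u_-(-x)$. The spans of $K_\pm$ meet only at $0$, so the mean values factor and \eqref{eq:isolate} becomes
\[
\EE\,\Phi_+(\epsilon)\Phi_-(\epsilon)=\EE\,\Phi_+(\epsilon)\Phi_-(-\epsilon).
\]
The law of $\eta$ is symmetric, so the same holds with $-\epsilon$ in place of $\epsilon$. Adding the two identities gives
\begin{equation}
\label{eq:odd}
\EE\big[(\Phi_+(\epsilon)-\Phi_+(-\epsilon))(\Phi_-(\epsilon)-\Phi_-(-\epsilon))\big]=0 .
\end{equation}
Since $\int_0^1\eta\,ds=0$, Taylor's formula in $\epsilon$ shows that
\[
\Phi_\pm(\epsilon)-\Phi_\pm(-\epsilon)=\tfrac13\epsilon^3P_\pm(\zeta_\pm,\omega)\int_0^1\eta^3ds+\mathcal O\big(\epsilon^4\sup|\eta|^4\big).
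\]
All moments of $\sup|\eta|$ are finite. Dividing \eqref{eq:odd} by $\epsilon^6$ and letting $\epsilon\to0$ we obtain
\[
P_+(\zeta_+,\omega)P_-(\zeta_-,\omega)\,\EE\Big(\int_0^1\eta^3ds\Big)^2=0 .
\]
The expectation is positive, because the support of the law of $\eta$ contains all continuous loops of mean zero. This contradicts \eqref{eq:PP}.
\end{proof}

\begin{rem}
By Lemma \ref{l:mag}, Theorem \ref{t:3d} also says that the densities of states $\rho_B^V$, for $B$ in any non-empty open set, determine $V$ up to translation and inversion. The potential may depend on only one or two variables, so layered crystals and isospectral Hill potentials are included.
\end{rem}

\section{Planar crystals and graphene}
\label{s:2d}

We now take $d=2$ and decompose a potential into eigenfunctions of the Laplacian:
\[
V=\widehat V(0)+\sum_{r>0}V_r,\qquad V_r(x):=\sum_{|k|=r}\widehat V(k)e^{ik\cdot x},\qquad-\Delta V_r=r^2V_r .
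\]

\begin{prop}
\label{p:joint}
If $V$ and $W$ have the same magnetization then
\begin{equation}
\label{eq:joint}
\Big\langle\exp\sum_r\xi_rV_r\Big\rangle=\Big\langle\exp\sum_r\xi_rW_r\Big\rangle
\end{equation}
for all bounded sequences $\xi$. In particular, for each $x$ there is $x'$ with $V_r(x)=W_r(x')$ for all $r$.
\end{prop}

\begin{proof}
Let $\mathcal R$ be the set of lengths of non-zero vectors in the two lattices. The entire series $\langle\exp i\sum\xi_rV_r\rangle-\langle\exp i\sum\xi_rW_r\rangle$ vanishes at $\xi_r=J_0(rR)$, by \eqref{eq:means} with $T=1$ and \eqref{eq:zero}. Proposition \ref{p:bessel} gives \eqref{eq:joint}. As in the proof of Lemma \ref{l:signs}, the maps $x\mapsto(V_r(x))_r$ and $x\mapsto(W_r(x))_r$ have the same law, and hence the same range.
\end{proof}

\begin{defi}
A potential $V$ on $\RR^2$ is {\em non-degenerate} if, for some $r_1,\dots,r_5$,
\begin{equation}
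\label{eq:wronski}
\det\big(\partial^\alpha V_{r_j}\big)_{1\leq j\leq5,\ 1\leq|\alpha|\leq2}\not\equiv0 .
\end{equation}
An {\em asymptotic direction} of $V$ is a line $\RR e$, where $e=\lim k_n/|k_n|$ for some sequence with $\widehat V(k_n)\neq0$ and $|k_n|\to\infty$.
\end{defi}

Condition \eqref{eq:wronski} involves only finitely many Fourier coefficients and is open. The next lemma shows that it is also dense, and gives a simple way to check it.

\begin{lemm}
\label{l:three}
A potential with at least three asymptotic directions is non-degenerate.
\end{lemm}

\begin{proof}
Trigonometric polynomials with frequencies in $\Lambda$ form an integral domain. If all the determinants \eqref{eq:wronski} vanish, linear algebra over its field of fractions gives a non-zero operator $Q=\sum_{1\leq|\alpha|\leq2}a_\alpha(x)\partial^\alpha$, with coefficients in that ring, such that $QV_r=0$ for all $r$. Let $p(x,\xi)\not\equiv0$ be its principal symbol, of degree $1$ or $2$ in $\xi$. Choose $L$ larger than the lengths of all frequencies of the $a_\alpha$.

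Three non-collinear points of $\Lambda$ span a triangle whose area is bounded from below. If the sides are at most $4L$, the circumradius is therefore bounded. So for large $r$ the circle $|k|=r$ does not contain three lattice points at mutual distances at most $4L$. It follows that the frequencies of $V_r$ split into clusters, each of one or two points and of diameter at most $2L$, with different clusters more than $2L$ apart. The operator $Q$ maps the corresponding parts of $V_r$ to functions with disjoint spectra. Hence it annihilates each part.

Let $k_n/|k_n|\to e$ as in the definition. After normalization, the part of $V_{|k_n|}$ containing the frequency $k_n$ is $e^{ik_n\cdot x}v_n$, where $\|v_n\|=1$ and the frequencies of $v_n$ lie in the finite set $\Lambda\cap\{|k|\leq2L\}$. Passing to a subsequence, $v_n\to v\neq0$. We divide $e^{-ik_n\cdot x}Q(e^{ik_n\cdot x}v_n)=0$ by $|k_n|^{\deg p}$ and obtain $p(x,e)v(x)\equiv0$. Thus $p(\bullet,e)\equiv0$. A form of degree at most two which vanishes on three lines is zero, so $p\equiv0$, a contradiction.
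\end{proof}

\begin{theo}
\label{t:2d}
Let $V$ and $W$ be potentials on $\RR^2$ of the form \eqref{eq:class}. Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $V$ is non-degenerate. This is the case if $V$ is invariant under a rotation by $2\pi/3$ and is not a trigonometric polynomial.
\item[(b)] $V$ and $W$ have the same lattice $\Lambda$, and $\widehat V(k)$, $k\in\Lambda$, depends only on $|k|$.
\item[(c)] $V$ and $W$ have the same lattice $\Lambda$, only opposite vectors in $\Lambda$ have equal lengths, and $\supp\widehat V$ is not contained in two lines through $0$.
\end{enumerate}
Then $V$ and $W$ have the same magnetization if and only if $W=V\circ g$ for an isometry $g$ of $\RR^2$.
\end{theo}

\begin{proof}
An isometry maps $B$ to $\pm B$, and complex conjugation shows that $\rho_B^V=\rho_{-B}^V$. This gives one implication. For the other we use Proposition \ref{p:joint}.

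(a) If $V$ is invariant under a rotation by $2\pi/3$ about some point, then $\supp\widehat V$ is invariant under the rotation by $2\pi/3$ about $0$. If this support is infinite, $V$ has at least three asymptotic directions and Lemma \ref{l:three} applies.

Now let $V$ be non-degenerate. Choose an open set $U$ on which the determinant \eqref{eq:wronski} has no zeros. There the gradients of the $V_{r_j}$ span $\RR^2$. After shrinking $U$ we find $r,r'$ such that $\mathbf v:=(V_r,V_{r'})$ is a diffeomorphism from $U$ onto a disc. Consider $\mathbf w:=(W_r,W_{r'})$ as a map on the torus of $W$. By Sard's theorem its critical values form a compact null set, and after shrinking $U$ again the disc avoids that set. Over the disc $\mathbf w$ is then a finite covering. Hence there are finitely many local diffeomorphisms $\psi_1,\dots,\psi_J$, from $U$ to the torus, such that
\[
\{x':\mathbf w(x')=\mathbf v(x)\}=\{\psi_1(x),\dots,\psi_J(x)\},\qquad x\in U .
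\]
By Proposition \ref{p:joint}, the closed sets $\{x\in U:V_s(x)=W_s(\psi_j(x))\text{ for all }s>0\}$ cover $U$. One of them contains a disc $U'$. Lifting $\psi_j$ we obtain a local diffeomorphism $\psi:U'\to\RR^2$ with $V_s=W_s\circ\psi$ on $U'$ for all $s$.

Let $\Delta'$ be the Laplace--Beltrami operator of the pull-back of the Euclidean metric by $\psi$. On $U'$,
\[
\Delta'V_s=(\Delta W_s)\circ\psi=-s^2V_s=\Delta V_s .
\]
The operator $\Delta'-\Delta$ has order at most two and no term of order zero, and it annihilates $V_{r_1},\dots,V_{r_5}$. Since the determinant \eqref{eq:wronski} does not vanish on $U'$, all five of its coefficients are zero. Thus $\psi$ preserves the Euclidean metric, and is the restriction of an isometry $g^{-1}$ of $\RR^2$. By analyticity $V_s=W_s\circ g^{-1}$ on all of $\RR^2$. Summing over $s$ gives $W=V\circ g$.

(b) Let $c_r\in\RR$ be the common value of $\widehat V(k)$ on the $N_r$ lattice points with $|k|=r$. From \eqref{eq:joint}, $\langle W_r^2\rangle=\langle V_r^2\rangle$. There is also $x'$ with $W_r(x')=V_r(0)$ for all $r$. That is,
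\[
\sum_{|k|=r}|\widehat W(k)|^2=N_rc_r^2,\qquad\sum_{|k|=r}\widehat W(k)e^{ik\cdot x'}=N_rc_r .
\]
Hence $\sum_{|k|=r}|\widehat W(k)e^{ik\cdot x'}-c_r|^2=0$, and $W(x'+\bullet)=V$.

(c) Each $V_r$ and $W_r$ is a single cosine, and $\langle V_r^2\rangle=\langle W_r^2\rangle$ gives $|\widehat V|=|\widehat W|$. In the notation of \eqref{eq:Vzeta}, formula \eqref{eq:joint} is the hypothesis of Lemma \ref{l:signs}. If both $S_+$ and $S_-$ were non-empty, each would span a line, contrary to our assumption. So $\sigma$ is constant and \eqref{eq:char} applies.
\end{proof}

\begin{rem}
\label{r:left}
Part (b) includes the simplest honeycomb potential, $\cos k_1\cdot x+\cos k_2\cdot x+\cos k_3\cdot x$, where $k_1+k_2+k_3=0$ and $|k_1|=|k_2|=|k_3|$. We do not know whether \eqref{eq:main2} holds for all planar potentials. Any exception has at most two asymptotic directions. In the plane we have used only the limit \eqref{eq:limit}, and that limit cannot be enough in general: for $V(x)=v_1(e_1\cdot x)+v_2(e_2\cdot x)$, with non-parallel unit vectors $e_j$, it does not depend on the angle between $e_1$ and $e_2$.
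\end{rem}

\end{document}
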